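# A short proof that infinite weighted graphs have strongly maximal matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Berger, Georgakopoulos and Sprüssel proved that every graph whose edge weights take finitely many rational values has a strongly maximal weighted matching. They deduced this from Aharoni's unweighted theorem by developing an infinite version of Edmonds' primal–dual blossom algorithm. We give a short proof from the same starting point. It shows that, for integer weights, the existence of a strongly maximal matching is preserved when 1 is added to every weight.

## 1. Introduction

Graphs may have any cardinality. They have no loops, but may have parallel edges. A matching $M$ *covers* the set $V(M)$ of ends of its edges and *misses* all other vertices. For a real function $f$ and a finite set $X$, put $f[X]=\sum_{x\in X}f(x)$.

For matchings $M$ and $N$, write $M\sim N$ if $M\triangle N$ is finite. In that case, given edge weights $w$, the *gain* in passing from $M$ to $N$ is
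$$\Delta_w(M,N)=w[N\setminus M]-w[M\setminus N].$$
The matching $M$ is *strongly $w$-maximal*, or **$w$-optimal** for short, if $\Delta_w(M,N)\le 0$ for every matching $N\sim M$. Numbers also denote constant weight functions, so $\Delta_1$ is the net number of edges gained.

**Theorem 1** (Aharoni, Berger, Georgakopoulos and Sprüssel [2, Theorem 1.8]). *If $w:E(G)\to\mathbb Q$ takes finitely many values, then $G$ has a $w$-optimal matching.*

### Previous work

The unweighted case is twenty years older. It comes from Aharoni's extension of Tutte's theorem to infinite graphs.

**Theorem A** (Aharoni [1]). *Every graph has a $1$-optimal matching.*

Parallel edges make no difference here, since replacing an edge by a parallel one does not affect $\Delta_1$.

Theorem 1 fails if one allows irrational weights or infinitely many values [2]. Theorem A fails for 3-uniform hypergraphs, as shown by Hollom and Randall Shaw [6].

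The only earlier proof of Theorem 1 that I know is the one in [2]. It passes to a minimum-weight perfect matching problem and runs an infinite version of Edmonds' weighted algorithm, invoking Theorem A in each round. The algorithm maintains a laminar family of nested, possibly infinite blossoms with half-integral potentials, which it contracts and expands. Its correctness requires:

- a long analysis of alternating paths through blossoms;
- a parity argument for dual feasibility;
- a termination argument;
- a recursive unfolding of the blossoms, followed by a duality argument.

### What is new

We replace all of this by the following statement, in which the weights need not be bounded.

**Theorem 2.** *Let $w:E(G)\to\mathbb Z$, and let $M$ be a $w$-optimal matching. Then $G$ has a $(w+1)$-optimal matching $M'$ with $V(M')\supseteq V(M)$.*

**Proof of Theorem 1 from Theorem 2.** Multiply $w$ by a positive integer to make it integral, and choose an integer $k\ge0$ with $w\le k$. The empty matching is $(w-k)$-optimal. Apply Theorem 2 $k$ times. ∎

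Only a matching is passed from one step of this induction to the next. The structure needed within a step is recovered from that matching. By Zorn's lemma, we lower the weights around the vertices as far as possible while keeping $M$ optimal. Each component of the graph of positive edges then behaves like a single vertex, and what remains is an unweighted problem.

Theorem A, on which [2] also rests, is the only result about matchings that we import. We do not reprove it. We assume no result proved in [2], no theorem on weighted matchings, and no linear programming duality.

### Sources of the ideas

Lemma 3 is a version of Gallai's lemma [5], with the standard exchange proof (see [10, Chapter 24]). Lemma 4 is [2, Lemma 3.5], and we give a condensed form of its proof. Lowering the weights at a vertex covered by all optimal matchings, and shifting all weights by 1, are devices from Schrijver's proof of the Cunningham–Marsh formula for finite graphs ([9], [10, Chapter 25]). Contracting almost matchable sets goes back to Edmonds [4]. For finite graphs, algorithms that solve one unweighted problem per unit of weight were given by Huang and Kavitha [7] and Pettie [8].

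## 2. Preliminaries

We use three immediate facts about matchings $M\sim N$.

**(a)** Gains add: $\Delta_w(M,L)=\Delta_w(M,N)+\Delta_w(N,L)$ for $L\sim M$. Hence, if $M$ is $w$-optimal, then $N$ is $w$-optimal if and only if $\Delta_w(M,N)=0$.

**(b)** The components $P$ of $M\triangle N$ are finite alternating paths and cycles. Each $M\triangle P$ is a matching with $\Delta_1(M,M\triangle P)\le1$, and
$$\Delta_w(M,N)=\sum_P\Delta_w(M,M\triangle P).$$
If $M$ and $N$ are both $w$-optimal, the terms are nonpositive and have sum $0$. So every $M\triangle P$ is then $w$-optimal.

**(c)** For a function $y$ on the vertices, let $\hat y$ give weight $y(u)+y(v)$ to each edge with ends $u,v$. Then
$$\Delta_{\hat y}(M,N)=y[V(N)\setminus V(M)]-y[V(M)\setminus V(N)].\tag{1}$$
In particular, suppose that $M$ misses exactly $m$ vertices and $N$ misses exactly $n$, with $m,n$ finite. Taking $y=1$ gives
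$$2\Delta_1(M,N)=m-n.\tag{2}$$

**Lemma 3.** *Let $c$ be a weight function on a nonempty graph whose edges of positive weight form a connected spanning subgraph. Fix a matching $M$, and let $\mathcal O$ be the set of $c$-optimal matchings $N\sim M$. If every vertex is missed by some member of $\mathcal O$, then every member of $\mathcal O$ misses exactly one vertex.*

**Proof.** Measure distances in the subgraph of positive edges. Suppose some $N\in\mathcal O$ misses distinct vertices $u,v$. Choose $N,u,v$ so that the distance from $u$ to $v$ is as small as possible. This distance is not $1$, since otherwise a positive edge could be added to $N$. So a shortest $u$–$v$ path has an inner vertex $t$, and by minimality $N$ covers $t$.

Take $L\in\mathcal O$ missing $t$. The component $P$ of $N\triangle L$ containing $t$ is a path with one end $t$. Each of $u,v$ can lie on $P$ only as its other end, so we may assume $u\notin P$. By (b), $N\triangle P\in\mathcal O$. This matching misses $u$ and $t$, contradicting minimality.

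Thus each member of $\mathcal O$ misses at most one vertex. Some member misses exactly one, so by (2) and parity all do. ∎

**Lemma 4.** *For every matching $J$ in a graph there is a $1$-optimal matching $K$ with $V(K)\supseteq V(J)$.*

**Proof.** By Theorem A, take a $1$-optimal matching $L$. For $x\in V(J)\setminus V(L)$, the component $P_x$ of $J\triangle L$ containing $x$ is a finite path or a ray, starting at $x$ with an edge of $J$. If it is finite, it has even length, since otherwise $L\triangle P_x$ would improve $L$. Its other end then lies outside $V(J)$. So the $P_x$ are pairwise disjoint, and $K=L\triangle\bigcup_xP_x$ is a matching covering $V(J)$.

Let $N\sim K$, and let $X$ be the finite set of ends of edges of $K\triangle N$. Consider the finitely many $P_x$ that meet $X$. Truncate each ray among them after an even number of edges, beyond its last vertex in $X$. Switching $L$ along the resulting finite paths gives a matching $L'\sim L$ with $\Delta_1(L,L')=0$. By (a), $L'$ is $1$-optimal.

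At every vertex of $X$, the matchings $L'$ and $K$ have the same edges. Hence $N'=L'\triangle(K\triangle N)$ is a matching, and $\Delta_1(K,N)=\Delta_1(L',N')\le0$. ∎

## 3. Proof of Theorem 2

### Step 1. Lower the weights as far as possible

Call $y:V(G)\to\{0,1,2,\dots\}$ *admissible* if $y$ vanishes outside $V(M)$ and $M$ is $(w-\hat y)$-optimal. The zero function is admissible.

If $y$ is admissible and $v$ is an end of $e\in M$, then $y(v)\le w(e)$, since otherwise deleting $e$ would improve $M$. So the pointwise supremum of a nonempty chain of admissible functions is finite, and on each finite set of vertices it agrees with a member of the chain. The supremum is therefore admissible, because each inequality $\Delta_{w-\hat y}(M,N)\le0$ involves only finitely many values of $y$.

By Zorn's lemma there is a maximal admissible $y$. Put $c=w-\hat y$. We claim:

> **(i)** Every vertex $v$ is missed by some $c$-optimal matching $N\sim M$.

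If $v\notin V(M)$, take $N=M$. Otherwise, increasing $y(v)$ by $1$ destroys the optimality of $M$, so some $N\sim M$ has positive gain for the new weights. By (1), this gain is $\Delta_c(M,N)+1$ if $N$ misses $v$, and $\Delta_c(M,N)$ if not. Since $\Delta_c(M,N)$ is a nonpositive integer, $N$ misses $v$ and $\Delta_c(M,N)=0$. By (a), this proves (i).

### Step 2. Contract the positive components

The *cells* are the vertex sets of the components of the spanning subgraph formed by the edges with $c(e)>0$. A cell may be a single vertex. A *cross edge* joins two different cells, and so has $c(e)\le0$. Let $H$ be the graph whose vertices are the cells and whose edges are the cross edges with $c(e)=0$.

For a matching $N$ of $G$, let $N^\times$ be its set of cross edges, and let $N_C$ be its set of edges inside the cell $C$. For any weights $f$ and any $L\sim N$,
$$\Delta_f(N,L)=\Delta_f(N^\times,L^\times)+\sum_C\Delta_f(N_C,L_C),\tag{3}$$
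where only finitely many terms are nonzero.

> **(ii)** A matching $N$ of $G$ is $c$-optimal if and only if $N^\times\subseteq E(H)$ and each $N_C$ is $c$-optimal in $G[C]$.

If these conditions hold, every term on the right of (3) is nonpositive for $f=c$, so $N$ is $c$-optimal. Conversely, let $N$ be $c$-optimal. It has no edge of negative weight, so $N^\times\subseteq E(H)$. Any finite improvement of $N_C$ would give one of $N$: first delete, at no cost, the finitely many edges of $N^\times$ that meet the new edges. This proves (ii).

By (i) and (ii), for each cell $C$ and each $v\in C$ we may choose a $c$-optimal matching $A_v\sim M_C$ of $G[C]$ that misses $v$. So Lemma 3 applies to $G[C]$ and $M_C$. It shows that $A_v$ covers exactly $C\setminus\{v\}$. Together with (ii), it also gives:

> **(iii)** Let $N$ be a $c$-optimal matching of $G$ with $N_C\sim M_C$ for every cell $C$. Then each $N_C$ misses exactly one vertex of $C$. Consequently $N^\times$ is a matching of $H$.

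### Step 3. Define $M'$

By (iii), $M^\times$ is a matching of $H$. By Lemma 4, $H$ has a $1$-optimal matching $K$ that covers every cell covered by $M^\times$. Choose a vertex $r(C)$ in each cell $C$ as follows.

- If $K$ covers $C$, let $r(C)$ be the end in $C$ of the corresponding edge of $K$.
- Otherwise, let $r(C)$ be the vertex of $C$ missed by $M_C$. In this case $M^\times$ does not cover $C$ either, so $M$ misses $r(C)$.

Then
$$M'=K\cup\bigcup_C A_{r(C)}$$
is a matching of $G$, and it is $c$-optimal by (ii). It misses only the vertices $r(C)$ of the second kind, so $V(M')\supseteq V(M)$. In particular, $y$ vanishes outside $V(M')$.

### Step 4. Check that $M'$ is $(w+1)$-optimal

By (b), it suffices to consider matchings $N\sim M'$ with $\Delta_1(M',N)\le1$. We have
$$\Delta_{w+1}(M',N)=\Delta_c(M',N)+\Delta_{\hat y}(M',N)+\Delta_1(M',N).$$
The first term is a nonpositive integer. The second is nonpositive by (1), since $y\ge0$ and $y$ vanishes outside $V(M')$. The third is at most $1$. So if the first term is negative, the sum is at most $0$.

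If the first term is zero, then $N$ is $c$-optimal by (a). Also $N_C\sim A_{r(C)}\sim M_C$ for every cell $C$, so (iii) applies to $N$. Thus $N^\times$ is a matching of $H$, and $N_C$ and $M'_C$ each miss exactly one vertex of $C$. By (2) in $G[C]$, we get $\Delta_1(M'_C,N_C)=0$. Now (3) and the choice of $K$ give
$$\Delta_1(M',N)=\Delta_1(K,N^\times)\le0.$$
Again the sum is at most $0$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Complements

**Perfect and almost perfect matchings.** The other existence theorem of [2], Theorem 1.9 there, follows at once.

**Corollary 5.** *Let $G$ be complete, and let $w:E(G)\to\mathbb Q$ take finitely many values. Then there is a matching $M$ missing at most one vertex such that $\Delta_w(M,N)\ge0$ for every matching $N\sim M$ missing at most one vertex.*

**Proof.** Take an integer $b$ larger than all the weights, and a $(b-w)$-optimal matching $M$. Since $b-w>0$ and $G$ is complete, $M$ misses at most one vertex. For $N$ as in the statement, (2) forces the integer $\Delta_1(M,N)$ to be $0$. Hence $\Delta_w(M,N)=-\Delta_{b-w}(M,N)\ge0$. ∎

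**Infinite differences.** Our definition of optimality is Definition 1.7 of [2]. The abstract of [2] states the inequality $w[N\setminus M]\le w[M\setminus N]$ without requiring $N\sim M$. This form also follows.

Apply Theorem 1 to the subgraph of positive edges to obtain $M$, and let $N$ be any matching of $G$. Discarding the nonpositive edges of $N$ only strengthens the required inequality, so assume there are none. No edge of $N\setminus M$ can be added to $M$, so each meets an edge of $M\setminus N$. Hence $|N\setminus M|\le2|M\setminus N|$. Either $N\sim M$, or $M\setminus N$ is infinite and has infinite total weight. The inequality holds in both cases.

**The form of Theorem A.** Aharoni's result is often stated as the following decomposition theorem ([1], [3]), which is the form imported in [2].

> Every graph $G$ has a vertex set $T$, a set $\mathcal F$ of components of $G-T$, and an injection $t\mapsto F_t$ from $T$ to $\mathcal F$ with these properties. Each $t\in T$ has a neighbour in $F_t$. For each $F\in\mathcal F$ and $v\in V(F)$, the graph $F-v$ has a perfect matching. The graph $R=G-T-\bigcup_{F\in\mathcal F}V(F)$ has a perfect matching.

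To read off Theorem A, match each $t$ into $F_t$. Extend this by a perfect matching of $R$ and, inside each $F\in\mathcal F$, by a matching of all but one vertex. Partition $E(G)$ into $E(R)$, the sets $E(F)$, and one star at each $t\in T$, assigning an edge inside $T$ to either end. A finite change cannot increase the number of matching edges in a star, which already contains one. By (2), it cannot do so in $R$ or in any $F$. So the matching is $1$-optimal.
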